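\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theo}{\indent\sc Theorem}[section]
\newtheorem{lemm}[theo]{\indent\sc Lemma}
\newtheorem{prop}[theo]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\indent\sc Definition}
\newtheorem{rem}[theo]{\indent\sc Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathcal H}
\newcommand{\Pl}{\mathcal P}
\newcommand{\MP}{M_\Pl}
\newcommand{\Gr}{Gr(\Pl)}
\newcommand{\LA}{L^2(A)}

\begin{document}

\title[The cup subalgebra and a positive commutator]{The cup subalgebra of an unshaded planar algebra and a positive commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier proved that the von Neumann algebra of an unshaded planar algebra is a II$_1$ factor in which the cup generates a maximal abelian subalgebra.
We give a short and self-contained proof.
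It rests on the positivity of one commutator, and needs no bimodule decomposition and no spectral or perturbation theory.
\end{abstract}

\maketitle

\section*{Introduction}

Planar algebras are Jones' diagrammatic description \cite{Jones} of the standard invariant of a subfactor.
Guionnet, Jones and Shlyakhtenko \cite{GJS} built a tower of II$_1$ factors from the diagrams of a subfactor planar algebra, and so reproved the reconstruction theorem of Popa \cite{Popa}.
An orthogonal version of their construction was found by Jones, Shlyakhtenko and Walker \cite{JSW} and, independently, by Kodiyalam and Sunder \cite{KS}.
Brothier \cite{Brothier} extended it to \textit{unshaded} planar algebras, in which a box may have an odd number of strings.
The purpose of this paper is to give a simple proof of his main result.

\begin{theo}[Brothier]\label{theo_main}
Let $\Pl$ be an unshaded planar algebra.
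The graded algebra $\Gr$ acts by bounded operators on its Hilbert space completion, and the von Neumann algebra $\MP$ that it generates is a II$_1$ factor.
The subalgebra $A\subset\MP$ generated by the cup is maximal abelian.
\end{theo}

The proofs in \cite{JSW} and \cite{Brothier} begin by decomposing $L^2(\MP)$ as an $A$-bimodule.
In the shaded case, one obtains an orthonormal basis by adding cups on both sides of the boxes that vanish when capped at either end.
A box $b$ with a single string spoils this, because $b$ with a cup on its left is not orthogonal to $b$ with a cup on its right.
To treat such boxes, \cite{Brothier} constructs another basis, disintegrates the action of the cup into a field of Jacobi matrices, applies the theorems of Weyl--von Neumann and Kato--Rosenblum in each fibre, and selects a measurable field of unitaries.
The treatment of labelled strings by Brothier, Hartglass and Penneys \cite[Section 3.2]{BHP} starts from the same decomposition.
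A different route to factoriality goes through amalgamated free products; see \cite{HP}.

We do not decompose the bimodule.
Let $\delta>1$ be the value of a loop, let $\ell$ be the isometry that adds a normalized cup on the left, and let $p_n$ be the projection onto the $n$-boxes.
If $D$ is the map $\xi\mapsto\delta^{-1/2}(\cup\xi-\xi\cup)$, then
$$D\ell-\ell D=1-\ell\ell^*-p_0-\delta^{-1}p_1\geqslant 0.$$
The boxes with one string only contribute the term $\delta^{-1}p_1$, which is too small to affect positivity.
It follows in a few lines that $\ker D=\LA$, and hence that $A$ is maximal abelian.

The principle that a positive commutator annihilates eigenvectors is the classical virial theorem; see \cite{Putnam,CK}.
We combine it with the iteration behind the Wold decomposition of an isometry.
To our knowledge this argument has not been applied to the cup subalgebra before.
The definition of $\MP$ and the description of the cup by shifts come from \cite{JSW,Brothier}.
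The associativity argument is that of \cite{JSW,KS}, and the passage from maximal abelianness to factoriality is adapted from \cite[Corollary 4.11]{JSW}.
We prove all of these steps here.

The paper is organized as follows.
Section \ref{sec_construction} constructs $\MP$; the boundedness of the product is reduced to the fact that a cap has norm at most $\sqrt\delta$.
Section \ref{sec_cup} proves Theorem \ref{theo_main}.
The appendix is not needed for that proof.
It recovers, by a computation of moments, Brothier's finer result that $L^2(\MP)\ominus\LA$ is a multiple of the coarse bimodule.

\section{The von Neumann algebra of an unshaded planar algebra}\label{sec_construction}

\subsection{Unshaded planar algebras}

An unshaded planar tangle is a planar tangle in the sense of \cite{Jones}, with a marked point on each disk, but with no shading and no parity condition on the numbers of endpoints.

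\begin{defi}[{\cite[Definition 1.1]{Brothier}}]
An \textit{unshaded planar algebra} is a sequence $\Pl=(\Pl_n)_{n\geqslant0}$ of finite dimensional complex vector spaces with anti-linear involutions $*$, together with a multilinear action of the unshaded planar tangles.
The action respects isotopy and composition, it is spherical, and reflection of tangles corresponds to $*$.
Moreover:
\begin{itemize}
\item $\Pl_0=\C1$, where $1$ is the empty diagram;
\item a closed loop has a value $\delta>1$;
\item the closed diagram $\langle a,b\rangle$ obtained by joining the $n$ strings of $a$ to those of $b^*$ defines an inner product on $\Pl_n$.
\end{itemize}
\end{defi}

\subsection{Setup}

We draw $a\in\Pl_n$ as a box with $n$ strings going up, numbered from left to right, and with the marked point at the top left.
We say that $a$ has \textit{degree} $n$.
Put $\Gr=\bigoplus_{n\geqslant0}\Pl_n$, with the summands mutually orthogonal.
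Let $\h$ be its completion, with norm $\|\cdot\|_2$, and let $p_n$ be the orthogonal projection of $\h$ onto $\Pl_n$.

For $a\in\Pl_n$ and $b\in\Pl_m$, let $a\bullet b\in\Pl_{n+m}$ be the diagram with $a$ to the left of $b$.
For $0\leqslant j\leqslant\min(n,m)$, join the last $j$ strings of $a$ to the first $j$ strings of $b$ by nested arcs:
$$a\star_jb=
\begin{tikzpicture}[baseline=.5cm]
\draw (0,0) rectangle (1,.6); \node at (.5,.3) {$a$};
\draw (1.6,0) rectangle (2.6,.6); \node at (2.1,.3) {$b$};
\draw (.25,.6)--(.25,1.5); \node[left] at (.25,1.15) {\scriptsize$n-j$};
\draw (2.35,.6)--(2.35,1.5); \node[right] at (2.35,1.15) {\scriptsize$m-j$};
\draw (.75,.6) arc (180:0:.55); \node at (1.3,1.35) {\scriptsize$j$};
\end{tikzpicture}
\in\Pl_{n+m-2j}.$$
For larger $j$, put $a\star_jb=0$.
The product and the trace of $\Gr$ are defined by
$$a\star b=\sum_{j\geqslant0}a\star_jb,\qquad tr(a)=\langle a,1\rangle.$$
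The \textit{cup} $\cup=\cup^*\in\Pl_2$ is the diagram made of a single arc.

We shall use two observations.
First, a closed diagram is a scalar and can be removed from any diagram that contains it.
Hence
\begin{equation}\label{eq_bullet}
\|a\bullet b\|_2=\|a\|_2\|b\|_2\qquad(a\in\Pl_n,\ b\in\Pl_m).
\end{equation}
Second, let $\kappa:\Pl_{n+2}\to\Pl_n$ be the map that caps two given adjacent strings.
Its adjoint inserts a cup at the same place, since in the diagram of $\langle\kappa a,b\rangle$ the new arc may be attached to either box.
A cap on a cup is a loop, so
\begin{equation}\label{eq_cap}
\kappa\kappa^*=\delta,\qquad\|\kappa\|\leqslant\sqrt\delta.
\end{equation}

\subsection{Construction of the von Neumann algebra}

\begin{prop}\label{prop_algebra}
The space $\Gr$ is a $*$-algebra with unit $1$.
The form $tr$ is a trace, and $\langle a,b\rangle=tr(a\star b^*)$.
For every $a\in\Gr$, the maps $\pi(a):b\mapsto a\star b$ and $\rho(a):b\mapsto b\star a$ extend to bounded operators on $\h$.
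\end{prop}

\begin{proof}
Take $a,b,c$ of degrees $n,m,q$.
Consider the diagrams that have $i$ arcs from $a$ to $b$, $j$ arcs from $b$ to $c$ and $k$ arcs from $a$ to $c$, all other strings going up, where
$$i+k\leqslant n,\quad i+j\leqslant m,\quad j+k\leqslant q,\quad\text{and}\quad k=0\ \text{unless}\ i+j=m.$$
Each occurs exactly once in $(a\star b)\star c$, as the term $(a\star_ib)\star_{j+k}c$, and there are no other terms.
In the same way each occurs exactly once in $a\star(b\star c)$, as $a\star_{i+k}(b\star_jc)$.
So $\star$ is associative.
Clearly $1$ is a unit, and reflection gives $(a\star b)^*=b^*\star a^*$.
The product $a\star b$ has a term of degree $0$ only if $n=m$, and this term is $a\star_nb=\langle a,b^*\rangle$.
The closed diagrams $a\star_nb$ and $b\star_na$ are isotopic, so $tr$ is a trace.

The element $a\star_jb$ is obtained from $a\bullet b$ by $j$ successive caps.
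By \eqref{eq_bullet} and \eqref{eq_cap},
$$\|a\star_jb\|_2\leqslant\delta^{j/2}\|a\|_2\|b\|_2.$$
For fixed $a\in\Pl_n$ and $j$, the map $b\mapsto a\star_jb$ sends the spaces $\Pl_m$ to mutually orthogonal spaces.
The same inequality therefore holds for all $b\in\Gr$, and $\|\pi(a)\|\leqslant\sum_{j=0}^n\delta^{j/2}\|a\|_2$.
The argument for $\rho(a)$ is identical.
\end{proof}

Thus $\pi$ is a $*$-representation, and we define $\MP=\pi(\Gr)''$.
The vector $1$ is cyclic for $\MP$ and for $\rho(\Gr)\subset\MP'$, so it is also separating for $\MP$.
Hence $tr(z)=\langle z1,1\rangle$ is a faithful normal state on $\MP$.
It is tracial on a weakly dense $*$-subalgebra, and so on $\MP$.
In particular $\MP$ is finite and $\h=L^2(\MP)$.
We identify $z\in\MP$ with the vector $z1$.
Then $\pi(a)z=az$ and $\rho(a)z=za$ for $a\in\Gr$.

\section{The cup subalgebra}\label{sec_cup}

The \textit{cup subalgebra} $A\subset\MP$ is the abelian von Neumann algebra generated by $\cup$.

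\subsection{Two isometries}

For $a\in\Gr$, put
$$\ell a=\delta^{-1/2}\,\cup\bullet\,a,\qquad ra=\delta^{-1/2}\,a\bullet\cup.$$
By \eqref{eq_cap}, $\ell$ and $r$ extend to isometries of $\h$.
They commute and raise the degree by $2$.
Their adjoints vanish on $\Pl_0\oplus\Pl_1$.
In higher degrees, $\sqrt\delta\,\ell^*$ caps the first two strings and $\sqrt\delta\,r^*$ caps the last two.

\begin{lemm}\label{lem_relations}
We have
\begin{gather}
\pi(\cup)=\sqrt\delta\,(\ell+\ell^*)+1-p_0,\qquad\rho(\cup)=\sqrt\delta\,(r+r^*)+1-p_0,\label{eq_cup}\\
r^*\ell-\ell r^*=p_0+\delta^{-1}p_1.\label{eq_rl}
\end{gather}
The vectors $e_k=\ell^k1=r^k1$, $k\geqslant0$, form an orthonormal basis of $\LA$.
\end{lemm}

\begin{proof}
Let $a\in\Pl_n$.
Then $\cup\star_0a=\sqrt\delta\,\ell a$ and $\cup\star_2a=\sqrt\delta\,\ell^*a$.
The term $\cup\star_1a$ is $0$ if $n=0$, and otherwise it equals $a$ after we straighten a string.
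This gives the formula for $\pi(\cup)$, and the one for $\rho(\cup)$ is its mirror image.

The element $\delta\,r^*\ell a$ is $\cup\bullet a$ with its last two strings capped.
If $n\geqslant2$, the cap does not touch the cup, and we get $\delta\,\ell r^*a$.
If $n=1$, the cap and the cup form a zigzag, and we get $a$.
If $n=0$, they form a loop, and we get $\delta a$.
Since $r^*a=0$ in the last two cases, \eqref{eq_rl} follows.

The $e_k$ are unit vectors of distinct degrees.
By \eqref{eq_cup} and induction, $e_k$ is a polynomial of degree exactly $k$ in $\cup$ for the product $\star$.
So the $e_k$ span the polynomials in $\cup$, which are dense in $\LA$.
\end{proof}

\subsection{The commutant of the cup}

\begin{prop}\label{prop_masa}
If $\xi\in\h$ satisfies $\pi(\cup)\xi=\rho(\cup)\xi$, then $\xi\in\LA$.
\end{prop}

\begin{proof}
By \eqref{eq_cup}, the hypothesis says that $\xi$ is in the kernel of the self-adjoint operator
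$$D=\ell+\ell^*-r-r^*.$$
Let $C=D\ell-\ell D$.
Using $\ell^*\ell=1$, $r\ell=\ell r$ and \eqref{eq_rl}, we find
$$C=(1-\ell\ell^*-p_0-p_1)+(1-\delta^{-1})p_1.$$
The projections $\ell\ell^*$, $p_0$ and $p_1$ are mutually orthogonal, and $\delta>1$.
So $C$ is positive, and its kernel is $\C1\oplus\ell\h$.

Since $D\xi=0$, we have
$$\langle C\xi,\xi\rangle=\langle\ell\xi,D\xi\rangle-\langle\ell D\xi,\xi\rangle=0.$$
Hence $C\xi=0$, that is, $\xi\in\C1+\ell\ell^*\xi$.
Moreover $C=C^*=\ell^*D-D\ell^*$, so $D\ell^*\xi=0$.
We may therefore repeat the argument with $\ell^*\xi$ in place of $\xi$.
After $n$ steps,
$$\xi\in\operatorname{span}\{e_0,\dots,e_{n-1}\}+\ell^n\ell^{*n}\xi.$$
The projection $\ell^n\ell^{*n}$ has its range in degrees at least $2n$, so $\ell^n\ell^{*n}\xi\to0$.
Thus $\xi\in\LA$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{theo_main}]
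The finite von Neumann algebra $\MP$ was constructed in Section \ref{sec_construction}.
If $z\in A'\cap\MP$, then $z\in\LA$ by Proposition \ref{prop_masa}.
So $z$ equals its trace-preserving conditional expectation onto $A$.
Hence $A$ is maximal abelian.

Let us show that $\MP$ is a factor.
Let $w\in\Pl_4$ be the diagram made of two nested cups, and put
$$v=w-\delta^{-1}\,\cup\bullet\,\cup.$$
Capping the first two strings, or the last two, turns $w$ into $\cup$ and $\cup\bullet\cup$ into $\delta\,\cup$.
So $\ell^*v=r^*v=0$.
Also $v\neq0$, because $\langle v,w\rangle=\delta^2-1$.
Put $f_k=\ell^kv-r^kv\in\Pl_{2k+4}$.
By \eqref{eq_rl} we have $r^*\ell^kv=\ell^kr^*v=0$.
Hence, for $k\geqslant1$, we have $r^*f_k=-r^{k-1}v\neq0$ and so $f_k\neq0$.

Let $k\geqslant1$.
The terms $e_k\star_jv$ with $j\geqslant2$ vanish, since they cap the first two strings of $v$.
So $e_k\star v=\ell^kv+\delta^{-1/2}\ell^{k-1}v$.
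Subtracting the mirror formula gives
$$e_k\star v-v\star e_k=f_k+\delta^{-1/2}f_{k-1}.$$
Now let $z$ be central in $\MP$.
Then $z\in A$, so $z=\sum_kc_ke_k$ in $\h$ with $\sum_k|c_k|^2<\infty$.
For $k\geqslant1$, the component of degree $2k+4$ of $\rho(v)z-\pi(v)z=0$ is
$$(c_k+\delta^{-1/2}c_{k+1})f_k=0.$$
Thus $|c_{k+1}|=\sqrt\delta\,|c_k|$ for all $k\geqslant1$.
Square summability forces $c_k=0$ for $k\geqslant1$, so $z$ is a scalar.

Finally, the finite factor $\MP$ contains the infinite orthonormal family $(e_k)$, so it is of type II$_1$.
\end{proof}

\begin{rem}
The condition $\delta>1$ is needed for both conclusions.
The planar algebra of polynomials in one variable $X$ satisfies the other axioms with $\delta=1$.
There $X\star X^n=X^{n+1}+X^{n-1}$ for $n\geqslant1$, so $\MP$ is abelian and generated by $X$, while $X$ is orthogonal to $A$.
\end{rem}

\section{Appendix}

\subsection{The bimodule structure}

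Brothier deduces Theorem \ref{theo_main} from the following statement \cite[Theorem 2.11]{Brothier}.
It too can be obtained from Lemma \ref{lem_relations} without perturbation theory.
We compute the joint spectral measure of the left and right actions of the cup, as Dykema and Mukherjee \cite{DM} did for the radial subalgebra of a free group factor.
The generating vectors are those of \cite{JSW,Brothier}.

\begin{theo}[Brothier]
The $A$-bimodule $L^2(\MP)\ominus\LA$ is an infinite direct sum of copies of the coarse bimodule $\LA\otimes\LA$.
\end{theo}

\begin{proof}
Let $\nu$ be the semicircle law on $[-2,2]$.
Its orthonormal polynomials are the Chebyshev polynomials, given by $U_{-1}=0$, $U_0=1$ and $U_{k+1}(s)=sU_k(s)-U_{k-1}(s)$.
They satisfy $U_k(2\cos\alpha)=\sin((k+1)\alpha)/\sin\alpha$, so $|U_k|\leqslant k+1$ on $[-2,2]$.
Put $\varepsilon=\delta^{-1/2}$ and $x=\varepsilon(\cup-1)$.
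This element generates $A$, and \eqref{eq_cup} becomes
\begin{equation}\label{eq_x}
\pi(x)=\ell+\ell^*-\varepsilon p_0,\qquad\rho(x)=r+r^*-\varepsilon p_0.
\end{equation}

\textit{The law of $x$.}
By \eqref{eq_x} and induction, $e_k=U_k(x)+\varepsilon U_{k-1}(x)$.
As $tr(e_k)=0$ for $k\geqslant1$, we get $tr(U_k(x))=(-\varepsilon)^k$.
Compactly supported measures are determined by their moments, so the law of $x$ is
$$d\mu(s)=\sum_{k\geqslant0}(-\varepsilon)^kU_k(s)\,d\nu(s)=\frac{d\nu(s)}{1+\varepsilon s+\varepsilon^2}.$$
In particular $\mu$ is equivalent to $\nu$.

\textit{Generators.}
For $n\geqslant1$, choose an orthonormal basis of the space $V_n=\Pl_n\cap\ker\ell^*\cap\ker r^*$, and let $B$ be the union of these bases.
It is infinite, since the $\bullet$-powers of the vector $v$ of Section \ref{sec_cup} are nonzero and lie in the spaces $V_{4k}$.
For $b\in B$, let $\h_b$ be the closed bimodule generated by $b$.
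Since $b$ is orthogonal to every $e_k$, we have $\h_b\perp\LA$.

We have $\Pl_0\subset\LA$, $\Pl_1=V_1$, and $\Pl_n=V_n+\ell\Pl_{n-2}+r\Pl_{n-2}$ for $n\geqslant2$.
For $a\in\Pl_{n-2}$, the vectors $\ell a$ and $ra$ differ from $x\star a$ and $a\star x$ by terms of degree less than $n$.
By induction on $n$, the spaces $\LA$ and $\h_b$, $b\in B$, span a dense subspace of $\h$.

\textit{Moments.}
Fix $b\in B$.
Put $\theta=\delta^{-1}$ if $b$ has degree $1$, and $\theta=0$ otherwise.
Induction on $j$, using \eqref{eq_x} and \eqref{eq_rl}, gives
$$U_j(x)\,b=\ell^jb,\qquad b\,U_j(x)=r^jb,\qquad r^*\ell^{j+1}b=\theta\,\ell^jb\qquad(j\geqslant0).$$
So $r^{*k}\ell^jb$ equals $\theta^k\ell^{j-k}b$ if $j\geqslant k$ (with $0^0=1$), and it is $0$ if $j<k$.
For $b'\in B$ we have $\ell^*b'=0$, and therefore
$$\langle U_j(x)\,b\,U_k(x),b'\rangle=\langle\ell^jb,r^kb'\rangle=
\begin{cases}\theta^k&\text{if $j=k$ and $b=b'$,}\\0&\text{otherwise.}\end{cases}$$
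Hence the $\h_b$ are mutually orthogonal.
Comparing moments again, the joint spectral measure $\mu_b$ of $(\pi(x),\rho(x))$ at $b$ has density
$$\sum_{k\geqslant0}\theta^kU_k(s)U_k(t)=\frac{1-\theta^2}{|1-\theta e^{i(\alpha+\beta)}|^2\,|1-\theta e^{i(\alpha-\beta)}|^2}$$
with respect to $\nu\otimes\nu$, where $s=2\cos\alpha$ and $t=2\cos\beta$.
To obtain this classical identity, write $2\sin m\alpha\sin m\beta=\cos m(\alpha-\beta)-\cos m(\alpha+\beta)$ and sum the two Poisson series.

The density is strictly positive, so $\mu_b$ is equivalent to $\mu\otimes\mu$.
By the spectral theorem $\h_b\simeq L^2(\mu_b)$, with $x$ acting on the left by $s$ and on the right by $t$.
Multiplication by the square root of $d\mu_b/d(\mu\otimes\mu)$ is a bimodule isomorphism from $L^2(\mu_b)$ onto $L^2(\mu\otimes\mu)=\LA\otimes\LA$.
\end{proof}

\end{document}
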